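# Optimal homogenization rates for parabolic Green's functions with space-time periodic coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the optimal $O(\varepsilon)$ convergence rate, with Gaussian decay, for the Dirichlet Green's function of $\partial_t-\operatorname{div}(A(x/\varepsilon,t/\varepsilon^2)\nabla)$ in a $C^{1,\alpha}$ cylinder. The coefficients may be non-symmetric and time-dependent, and for scalar equations they need only be measurable. This rate was known for symmetric, time-independent, Hölder coefficients in $C^{1,1}$ domains. For Hölder coefficients we also expand the first and mixed derivatives. In $C^{2,\alpha}$ domains the error is $O(\varepsilon)$ up to a logarithm that appears only near the boundary. An explicit example shows that the logarithm in the gradient expansion is necessary, also in the elliptic theorem of Kenig, Lin and Shen.

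## 1. Introduction

### 1.1. Setting

Let $n\ge2$, $m\ge1$, $0<\varepsilon\le1$ and $0<\alpha<1$. Let $A=(a_{ij})_{i,j=1}^n$, where the $a_{ij}$ are measurable, $\mathbb Z^{n+1}$-periodic functions on $\mathbb R^n\times\mathbb R$ with values in the real $m\times m$ matrices. We assume
$$|A|\le\mu^{-1},\qquad \xi_i\cdot a_{ij}\xi_j\ge\mu|\xi|^2\quad(\xi_1,\dots,\xi_n\in\mathbb R^m).$$
Repeated indices are summed. No symmetry is assumed. Write $F^\varepsilon(x,t)=F(x/\varepsilon,t/\varepsilon^2)$ and
$$\mathcal P_\varepsilon=\partial_t-\operatorname{div}(A^\varepsilon\nabla),\qquad \mathcal P_0=\partial_t-\operatorname{div}(\widehat A\nabla),$$
where $\widehat A$ is the homogenized matrix. We use two regularity hypotheses, of which the second implies the first.

* **(M)** Either $m=1$, or $A\in VMO_x$ in the sense of [GS1]. The latter holds, for example, if $A$ is uniformly continuous in space and measurable in time.
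* **(H)** $A$ is Hölder continuous.

Let $\Omega\subset\mathbb R^n$ be a bounded domain. Let $G_\varepsilon(X,Y)$ and $G_0(X,Y)$ be the Dirichlet Green's functions in $\Omega\times\mathbb R$, where $X=(x,t)$, $Y=(y,s)$ and $\tau=t-s>0$. Put
$$\delta(x)=\operatorname{dist}(x,\partial\Omega),\qquad \rho(x)=\varepsilon+\delta(x),\qquad \Gamma(x,\tau)=\tau^{-n/2}e^{-\kappa|x|^2/\tau-\kappa\tau}.$$
The positive constants $C,c,\kappa$ depend only on $A,\Omega,\alpha$ and may change from line to line. In particular, for $\tau\ge1$ any power of $\tau$ can be absorbed into $\Gamma$.

The Dirichlet corrector $\Phi_j=\Phi_{\varepsilon,j}$ is the $m\times m$ matrix solution of
$$\mathcal P_\varepsilon\Phi_j=0\ \text{ in }\Omega\times\mathbb R,\qquad \Phi_j=x_jI\ \text{ on }\partial\Omega\times\mathbb R,$$
that is $\varepsilon^2$-periodic in time. It exists and is unique because the period map is a strict contraction of $L^2(\Omega)$. For time-independent $A$ it is the usual elliptic Dirichlet corrector. We write $\Phi_j^*$ for the corrector of the adjoint operator.

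### 1.2. Previous results

Wang [W] assumes that $A$ is **symmetric, time-independent and Hölder continuous**. He proves
$$|G_\varepsilon-G_0|\le C\varepsilon\,\tau^{-\frac{n+1}2}e^{-\kappa|x-y|^2/\tau}\tag{1.1}$$
in $C^{1,1}$ domains, and
$$|\nabla_xG_\varepsilon-\nabla\Phi_j\,\partial_{x_j}G_0|\le C\varepsilon\log(2+\sqrt\tau/\varepsilon)\,\tau^{-\frac{n+2}2}e^{-\kappa|x-y|^2/\tau}\tag{1.2}$$
in $C^{2,1}$ domains. The proof uses the resolvent of a self-adjoint elliptic operator.

For time-dependent coefficients in a bounded domain, the best pointwise rate I know of is $O(\varepsilon^{1/2-})$, due to Geng [G] (as reported in [W]). Geng and Shen obtained the rate $O(\varepsilon)$ for solutions in $L^2$ [GS2], and for the fundamental solution in the whole space [GS3].

The elliptic analogues of (1.1) and (1.2) are due to Kenig, Lin and Shen [KLS, Theorem 1.1], in $C^{1,1}$ and $C^{2,\alpha}$ domains respectively. Their gradient error is $C\varepsilon|x-y|^{-n}\log(2+|x-y|/\varepsilon)$. I know of no earlier result deciding whether these logarithms are necessary.

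### 1.3. New results

**Theorem 1.** *Assume (M), and let $\Omega$ be of class $C^{1,\alpha}$. Then for all $x,y\in\Omega$ and $\tau>0$,*
$$|G_\varepsilon(X,Y)-G_0(X,Y)|\le\frac{C\varepsilon}{\sqrt\tau}\,\min\Big\{1,\frac{\rho(x)+\rho(y)}{\sqrt\tau}\Big\}\,\Gamma(x-y,\tau).\tag{1.3}$$
*Under (H), $\rho$ may be replaced by $\delta$.*

**Theorem 2.** *Assume (H). Let $\ell(q)=\log(2+q)$ if $\Omega$ is $C^{2,\alpha}$, and let $\ell(q)=(1+q)^{1-\alpha}$ if $\Omega$ is only $C^{1,\alpha}$. Then*
$$|\nabla_xG_\varepsilon-\nabla\Phi_j(X)\,\partial_{x_j}G_0|\le\frac{C\varepsilon}{\tau}\,\ell\Big(\frac{\sqrt\tau}{\rho(x)}\Big)\Gamma(x-y,\tau),\tag{1.4}$$
$$\big|\partial_{x_i}\partial_{y_k}G_\varepsilon-\partial_i\Phi_j(X)\,\partial_{x_j}\partial_{y_l}G_0\,(\partial_k\Phi^*_l(Y))^T\big|\le\frac{C\varepsilon}{\tau^{3/2}}\Big[\ell\Big(\frac{\sqrt\tau}{\rho(x)}\Big)+\ell\Big(\frac{\sqrt\tau}{\rho(y)}\Big)\Big]\Gamma(x-y,\tau).\tag{1.5}$$

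Thus (1.1) and (1.2) hold without symmetry or time independence, and in rougher domains. The conclusions are stronger even in the setting of [W]: (1.3) has an additional boundary factor, and (1.4) has no logarithmic loss when $\delta(x)\ge c\sqrt\tau$.

The third theorem gives lower bounds, with analytic, symmetric, time-independent coefficients.

**Theorem 3.** *Let $m=1$ and $A=\operatorname{diag}(b,\dots,b,1/b)$, where $b=1+\frac12\sin2\pi y_n$.*

*(a) Let $\psi\in C^{2,\alpha}_{\rm loc}(\mathbb R)$ be convex, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Let $\Omega$ be a bounded $C^{2,\alpha}$ domain that coincides with $\{x_n>\psi(x_1)\}$ near $0$. Put*
$$\mathcal E_\varepsilon(x,y,\tau)=\big(\partial_{x_n}G_\varepsilon-\partial_n\Phi_j\,\partial_{x_j}G_0\big)(x,\tau;y,0).$$
*There are $c,r_0>0$ such that for $0<\varepsilon,h\le c$,*
$$\frac1h\int_0^h\int_{\Omega\setminus B_{r_0}}\Big|\int_0^\infty\mathcal E_\varepsilon(re_n,y,\tau)\,d\tau\Big|\,dy\,dr\ \ge\ c\,\varepsilon\log\frac1{h+\psi^{-1}(\varepsilon)}.\tag{1.6}$$

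*(b) In no bounded $C^{1,\alpha}$ domain can $\varepsilon$ be replaced by $o(\varepsilon)$ in (1.1). For $n=2$ there is a bounded $C^1$ domain in which (1.1) is false.*

Take $\psi(r)=r_+^{k+1}$ with $k\ge2$. The right side of (1.6) is then at least $c\varepsilon\log\frac1{h+\varepsilon}$, while (1.4) bounds the left side by $C\varepsilon\log\frac1{h+\varepsilon}$. So the logarithm in (1.4) has the right dependence on both $\varepsilon$ and $\delta(x)$.

Taking $h=\varepsilon$ shows that $\log(2+q)$ cannot be replaced by a nondecreasing function that is $o(\log q)$, even in $C^{k,1}$ domains. This applies to (1.2) and (1.4). It also applies to the theorem of [KLS], because the time integral in (1.6) is the error for the elliptic Green's function. Taking $\psi\in C^\infty$ shows that a bound without any loss fails even in some $C^\infty$ domains.

**Method.** A two-scale expansion gives the rate $\varepsilon$ when the data have already been smoothed by the homogenized flow (Section 3). We then write the oscillating evolution as a product of six factors, each equal to the homogenized evolution plus an error. Every mixed term in this product is covered by Section 3, and the product of the six errors is controlled by a crude $L^2$ rate (Section 4). For gradients we subtract an exact solution with frozen slope, which isolates the boundary layer as the only source of the logarithm (Section 5).

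## 2. Standard estimates

In Sections 2–5, $\Omega$ is at least $C^{1,\alpha}$ and (M) holds. We write $Z=(z,\sigma)$, $a\wedge b=\min\{a,b\}$, and
$$d(X,Z)=\max\{|x-z|,|t-\sigma|^{1/2}\},\qquad \delta_R=\delta\wedge R,\qquad \rho_R=\rho\wedge R,$$
$$D_r(X)=(B_r(x)\cap\Omega)\times(t-r^2,t],\qquad \|u\|_{r,X}=\Big(r^{-n-2}\iint_{D_r(X)}|u|^2\Big)^{1/2}.$$
A *null solution* in $D_r(X)$ is a weak solution of the homogeneous equation that vanishes on $(B_r(x)\cap\partial\Omega)\times(t-r^2,t)$. This set may be empty.

After time reversal, $\mathcal P^*_\varepsilon$ satisfies the same hypotheses as $\mathcal P_\varepsilon$. The matrix $\widehat A$ is elliptic, and $\mathcal P_\varepsilon^*$ homogenizes to $\mathcal P_0^*$ [GS1, Section 3]. Hence every statement below has an adjoint version.

### 2.1. Quoted results

Let $x\in\Omega$ and $0<R\le1$.

**Caccioppoli's inequality.** If $\mathcal P_\varepsilon u=\operatorname{div}g$ in $D_R(X)$ and $u=0$ on $\partial\Omega$, then
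$$\|\nabla u\|_{R/2,X}\le CR^{-1}\|u\|_{R,X}+C\|g\|_{R,X}.\tag{2.1}$$

**Large-scale Lipschitz estimate** (Geng–Shen [GS4]; see also [GSh]). For null solutions of $\mathcal P_\varepsilon$ in $D_R(X)$,
$$\|\nabla u\|_{r,X}\le C\|\nabla u\|_{R,X}\qquad(\varepsilon\le r\le R).\tag{2.2}$$
This needs no smoothness of $A$. The form with an arbitrary centre follows by using the interior estimate up to radius $\delta(x)$ and the boundary estimate beyond it. By enlarging the cylinder, (2.2) extends to $\frac1{10}(\varepsilon\wedge R)\le r\le R$.

**Local boundedness** ([LSU, Chapter III] for $m=1$; [GS1, Theorems 1.1 and 1.3] for $VMO_x$). Null solutions are locally Hölder continuous, and
$$|u(X)|\le C\|u\|_{R,X}.\tag{2.3}$$

**Schauder estimates** (see [Sc, DZ]). Under (H), fix $\nu\in(0,\alpha]$ such that $A$ is $\nu$-Hölder for the metric $d$. If $r\le\varepsilon$, $\mathcal P_\varepsilon u=\operatorname{div}g$ in $D_r(X)$ and $u=0$ on $\partial\Omega$, then
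$$|\nabla u(X)|\le C\big(\|\nabla u\|_{r,X}+\sup|g|+r^\nu[g]_\nu\big).\tag{2.4}$$

For $\mathcal P_0$, let $\gamma=\alpha$; if $\Omega$ is $C^{2,\alpha}$ we may also take $\gamma=1+\alpha$. Put $\beta=\gamma\wedge1$. If $u$ is a null solution of $\mathcal P_0$ in $D_{2R}(X)$ with $|u|\le R$, then in $D_R(X)$
$$\begin{gathered}|\nabla u|\le C,\qquad |\nabla u(Z)-\nabla u(Z')|\le C\big(d(Z,Z')/R\big)^\beta,\\ |\nabla^2u|\le CR^{-\beta}\delta_R^{\beta-1},\qquad |\nabla^ku|\le CR^{-\gamma}\delta_R^{1+\gamma-k}\quad(k=3,4).\end{gathered}\tag{2.5}$$
These follow from the boundary $C^{1+\gamma}$ estimate and from interior derivative estimates on cylinders of radius $c\delta_R(z)$. The latter are applied to $\nabla u-\nabla u(Z)$ if $\gamma<1$, and to $\nabla^2u-\nabla^2u(Z)$ if $\gamma>1$.

We also use the elementary bounds
$$|\{z\in\Omega\cap B_r(x):\delta(z)\le\lambda\}|\le C\lambda r^{n-1},\qquad \int_{\Omega\cap B_r(x)}\delta^{\alpha-1}\le Cr^{n+\alpha-1},\tag{2.6}$$
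valid for all $r,\lambda>0$. Summing over annuli gives
$$\int_{\{\delta\le\lambda\}}\Gamma(x-z,\theta)\,dz\le C\lambda\theta^{-1/2},\qquad \int_\Omega\delta(z)^{\alpha-1}\Gamma(x-z,\theta)\,dz\le C\theta^{(\alpha-1)/2}.\tag{2.7}$$

### 2.2. Kernel bounds

**Lemma 4.** *A null solution of $\mathcal P_\varepsilon$ in $D_R(X)$ satisfies $|u(X)|\le C\big(1\wedge\frac{\rho(x)}R\big)\|u\|_{R,X}$. Under (H), and also for $\mathcal P_0$, one may replace $\rho$ by $\delta$, and $|\nabla u(X)|\le CR^{-1}\|u\|_{R,X}$.*

*Proof.* By (2.3) we may assume $r=2\rho(x)\le R/2$. Since $|B_r(x)\setminus\Omega|\ge cr^n$, Poincaré's inequality applies on each time slice. With (2.1)–(2.3) it gives
$$|u(X)|\le C\|u\|_{r,X}\le Cr\|\nabla u\|_{r,X}\le C(r/R)\|u\|_{R,X}.$$
Under (H), the gradient bound follows from (2.4), (2.2) and (2.1). For $\mathcal P_0$ it follows from (2.5) and (2.3). Integrating it from the nearest boundary point gives the factor $\delta(x)/R$. ∎

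Let $S_\varepsilon(t,s)$ and $S_0(t,s)$ be the solution operators of the Dirichlet problems on $L^2(\Omega)$. They are contractions, with kernels $G_\varepsilon$ and $G_0$.

Given $X$, for $Z$ with $\theta=t-\sigma>0$ put
$$r_Z=\tfrac1{10}(\varepsilon\wedge\sqrt\theta),\qquad \Pi_Z=(B_{r_Z}(z)\cap\Omega)\times(\sigma-r_Z^2,\sigma+r_Z^2).$$

**Lemma 5.** *The kernel $G_\varepsilon$ is continuous for $t>s$, and*
$$|G_\varepsilon(X,Y)|\le C\Big(1\wedge\frac{\rho(x)}{\sqrt\tau}\Big)\Big(1\wedge\frac{\rho(y)}{\sqrt\tau}\Big)\Gamma(x-y,\tau).\tag{2.8}$$
*The function $N(Z)=|\nabla_zG_\varepsilon(X,Z)|+\varepsilon^{-1}|G_\varepsilon(X,Z)|$ satisfies*
$$\Big(r_Z^{-n-2}\iint_{\Pi_Z}N^2\Big)^{1/2}\le Ck(Z),\qquad k(Z)=\Big(1\wedge\frac{\rho(x)}{\sqrt\theta}\Big)\frac{\varepsilon+(\rho(z)\wedge\sqrt\theta)}{\varepsilon\sqrt\theta}\,\Gamma(x-z,\theta).\tag{2.9}$$
*Under (H), and also for $G_0$, (2.8) holds with $\delta$ in place of $\rho$, and*
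$$|\nabla_xG_\varepsilon|\le\frac C{\sqrt\tau}\Big(1\wedge\frac{\delta(y)}{\sqrt\tau}\Big)\Gamma(x-y,\tau),\qquad|\nabla_x\nabla_yG_\varepsilon|\le\frac C\tau\,\Gamma(x-y,\tau).\tag{2.10}$$

*Proof.* We first use Davies's method [Da]; see also [CDK]. For $\xi\in\mathbb R^n$, the energy and Poincaré inequalities give
$$\|e^{\xi\cdot x}S_\varepsilon(t,s)e^{-\xi\cdot x}\|_{2\to2}\le e^{C|\xi|^2\tau-c\tau}.$$
By (2.3) and duality, the $L^2\to L^\infty$ and $L^1\to L^2$ norms obey a bound of the same form, multiplied by $C(1\wedge\tau)^{-n/4}$. Factoring at the middle time and optimizing in $\xi$ gives a continuous kernel with $|G_\varepsilon|\le C\Gamma$.

The columns of $G_\varepsilon$ are null solutions in $X$, and its rows are adjoint null solutions in $Y$. Apply Lemma 4 in each variable with $R=\frac12(1\wedge\sqrt\tau)$. This gives (2.8), its version with $\delta$, and (2.10). For the mixed derivative, note that $\nabla_yG_\varepsilon(\cdot,Y)$ is a null solution, by the identity $S_\varepsilon(t,s)=S_\varepsilon(t,\sigma)S_\varepsilon(\sigma,s)$.

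For (2.9), observe that $\Pi_Z$ lies in the forward cylinder of radius $2r_Z$ based at $(z,\sigma-r_Z^2)$. The adjoint forms of (2.2) and (2.1) bound the $L^2$ average of $\nabla_zG_\varepsilon$ there by $CR^{-1}\sup|G_\varepsilon|$. The supremum is over the forward cylinder with the same base point and radius $R=\frac12(1\wedge\sqrt\theta)$. Now use (2.8) for both terms of $N$. ∎

## 3. The error for regular homogenized solutions

We use the classical second-order expansion [BLP]. In the following cell problems, derivatives are taken in the periodic variables $(y,s)$, and $\langle\cdot\rangle$ is the mean over $\mathbb T^{n+1}$. Let $\chi_l,\Upsilon_{kl}\in L^2(\mathbb T;H^1(\mathbb T^n))$ be the matrix solutions, with mean zero, of
$$\partial_s\chi_l-\partial_i(a_{ij}\partial_j\chi_l)=\partial_ia_{il},$$
$$\partial_s\Upsilon_{kl}-\partial_i(a_{ij}\partial_j\Upsilon_{kl})=a_{kl}+a_{kj}\partial_j\chi_l-\widehat a_{kl}+\partial_i(a_{ik}\chi_l).$$
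The second problem is solvable because $\widehat a_{kl}=\langle a_{kl}+a_{kj}\partial_j\chi_l\rangle$ by definition. Put
$$W=1+|\chi|+|\nabla\chi|+|\Upsilon|+|\nabla\Upsilon|\in L^2(\mathbb T^{n+1}).$$
Under (H), $W$ is bounded, by the interior Schauder estimates.

**Lemma 6.** *Let $\mathcal P_0u=0$ in an open set. Let $\eta$ be smooth, with $0\le\eta\le1$ and $\varepsilon|\nabla\eta|+\varepsilon^2|\partial_t\eta|\le C$. Put*
$$K=\varepsilon\chi_l^\varepsilon\partial_lu+\varepsilon^2\Upsilon_{kl}^\varepsilon\partial_{kl}u,$$
$$J_1=|\nabla u|+1_{\{\eta>0\}}(\varepsilon|\nabla^2u|+\varepsilon^2|\nabla^3u|),\qquad J_2=1_{\{\eta>0\}}(\varepsilon|\nabla^3u|+\varepsilon^2|\nabla^4u|).$$
*Then $\mathcal P_\varepsilon(u+\eta K)=h+\operatorname{div}f$, where*
$$|f|+\varepsilon|h|\le CW^\varepsilon\big(1_{\{\eta<1\}}J_1+\varepsilon J_2\big),\qquad \varepsilon^{-1}|\eta K|+|\nabla(\eta K)|\le CW^\varepsilon J_1.\tag{3.1}$$
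*Where $\eta=0$, one has $h=0$ and $|f|\le C|\nabla u|$.*

*Proof.* For a matrix function $F$ and a smooth vector function $v$,
$$\mathcal P_\varepsilon(Fv)=(\mathcal P_\varepsilon F)v+F\partial_tv-a^\varepsilon_{ij}\partial_jF\,\partial_iv-\partial_i(a^\varepsilon_{ij}F\partial_jv).$$
Apply this to the two terms of $K$, and use $\partial_tu=\widehat a_{kl}\partial_{kl}u$. The cell equations cancel all terms of order $\varepsilon^{-1}$ and $\varepsilon^0$. What remains is $\mathcal P_\varepsilon(u+K)=h^0+\operatorname{div}f^0$, with
$$h^0=\varepsilon\chi_l^\varepsilon\partial_t\partial_lu-\varepsilon(a_{ik}\chi_l+a_{ij}\partial_j\Upsilon_{kl})^\varepsilon\partial_{ikl}u+\varepsilon^2\Upsilon^\varepsilon_{kl}\partial_t\partial_{kl}u,\qquad f_i^0=-\varepsilon^2(a_{ij}\Upsilon_{kl})^\varepsilon\partial_{jkl}u.$$
Also $\mathcal P_\varepsilon u=\operatorname{div}g$ with $g=(\widehat A-A^\varepsilon)\nabla u$. Hence we may take
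$$f_i=(1-\eta)g_i+\eta f_i^0-a^\varepsilon_{ij}K\partial_j\eta,\qquad h=\eta h^0+K\partial_t\eta+\partial_i\eta\,(g_i-f_i^0-a_{ij}^\varepsilon\partial_jK).$$
The bounds follow because $|\partial_t\nabla^ku|\le C|\nabla^{k+2}u|$ and the first derivatives of $\eta$ vanish where $\eta\in\{0,1\}$. ∎

The *potential* of $(f,h)$ on a time interval is the energy solution of $\mathcal P_\varepsilon w=h+\operatorname{div}f$ with zero initial and lateral data. It is given by
$$w(X)=\iint\big(G_\varepsilon(X,Z)h(Z)-\partial_{z_i}G_\varepsilon(X,Z)f_i(Z)\big)\,dZ\tag{3.2}$$
for a.e. $x$ in any open set where the integral of the absolute values is bounded. To see this, test the equation with $S_\varepsilon(t,\cdot)^*\varphi$, $\varphi\in C_c^\infty$, and use Fubini's theorem.

**Lemma 7.** *Let $\varepsilon\le R\le1$, $0\le a\le1$ and $y\in\mathbb R^n$. Let $L$ be the set of $Z\in\Omega\times(t-R^2,t)$ such that $\delta(z)\le2\varepsilon$ or $\sigma$ is within $2\varepsilon^2$ of an endpoint. Let $\widetilde W=W^\varepsilon$ for $\sigma\le t-\varepsilon^2$, and $\widetilde W=1$ otherwise. Suppose*
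$$|f|+\varepsilon|h|\le\widetilde W\,e^{-a|z-y|^2/R^2}\big(1_L+\varepsilon^2R^{-\alpha}\rho_R^{\alpha-2}\big).$$
*Then the potential of $(f,h)$ on $(t-R^2,t)$ satisfies $|w(x,t)|\le C\varepsilon e^{-ca|x-y|^2/R^2}$ for a.e. $x$.*

*Proof.* Extend $f,h$ by zero. By (3.2) we must estimate $\iint F$, where $F=N(|f|+\varepsilon|h|)$.

A point $Z'$ belongs to $\Pi_Z$ whenever $Z\in D_{r_{Z'}}(Z')$, and then $r_{Z'}\le r_Z\le2r_{Z'}$. Fubini's theorem therefore gives
$$\iint F\le C\iint_{\{0<\theta<2R^2\}}\Big(r_Z^{-n-2}\iint_{\Pi_Z}F\Big)dZ.$$
On $\Pi_Z$, either $\widetilde W=1$ or $r_Z$ is comparable to $\varepsilon$. In both cases $r_Z^{-n-2}\iint_{\Pi_Z}\widetilde W^2\le C$. Moreover, $\rho_R$ is comparable to $\rho_R(z)$ on $\Pi_Z$. If $\Pi_Z$ meets $L$, then $Z$ lies in one of the sets
$$L_1=\{\theta\le3\varepsilon^2\}\cup\{|\theta-R^2|\le3\varepsilon^2\},\qquad L_2=\{\delta(z)\le3\varepsilon,\ \theta\ge\varepsilon^2\}.$$

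Apply Cauchy–Schwarz on $\Pi_Z$ and use (2.9). The weight on $\Pi_Z$ is at most $Ce^{-a|z-y|^2/2R^2}$. Since $\theta<2R^2$, its product with $e^{-\kappa|x-z|^2/2\theta}$ is at most $Ce^{-ca|x-y|^2/R^2}$. Thus, after halving $\kappa$,
$$\iint F\le Ce^{-ca|x-y|^2/R^2}\iint_{\{0<\theta<2R^2\}}k\,\big(1_{L_1}+1_{L_2}+\varepsilon^2R^{-\alpha}\rho_R^{\alpha-2}\big)\,dZ.$$
We show that each of the three integrals is at most $C\varepsilon$.

First, $\int_\Omega k\,dz\le C(\theta^{-1/2}+\varepsilon^{-1})$. The integral of this over any interval of length $6\varepsilon^2$ is at most $C\varepsilon$. This handles $L_1$.

Second, on $L_2$ we have $\rho(z)\le4\varepsilon$ and $\rho(x)\le|x-z|+4\sqrt\theta$. By (2.7),
$$\iint_{L_2}k\le C\varepsilon\int_0^\infty\frac{\rho(x)}{\sqrt\theta}\,e^{-c\rho(x)^2/\theta}\,\frac{d\theta}\theta\le C\varepsilon.$$

Third, $k\le C\varepsilon^{-1}\rho_R\,\theta^{-1/2}\Gamma$ and $\rho_R^{\alpha-1}\le\delta^{\alpha-1}+R^{\alpha-1}$. By (2.7), the last integral is at most
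$$C\varepsilon R^{-\alpha}\int_0^{2R^2}\theta^{-1/2}\big(\theta^{(\alpha-1)/2}+R^{\alpha-1}\big)\,d\theta\le C\varepsilon.\qquad∎$$

Fix a smooth function $\eta_1:\Omega\to[0,1]$ with $\eta_1=0$ where $\delta\le\varepsilon$, $\eta_1=1$ where $\delta\ge2\varepsilon$, and $|\nabla\eta_1|\le C/\varepsilon$.

**Proposition 8.** *Let $R,a,y$ be as in Lemma 7. Suppose that $\mathcal P_0u=0$ in $\Omega\times(t-R^2,t)$ and*
$$|\nabla u|+\sum_{k=2}^4R^\alpha\delta_R^{k-1-\alpha}|\nabla^ku|\le e^{-a|z-y|^2/R^2}.$$
*Let $w$ solve $\mathcal P_\varepsilon w=\mathcal P_\varepsilon u$ there, with zero initial and lateral data. Then $|w(x,t)|\le C\varepsilon e^{-ca|x-y|^2/R^2}$ for a.e. $x$.*

*Proof.* Use Lemma 6 with $\eta=\eta_1(z)\eta_2(\sigma)$. Here $\eta_2$ vanishes within $\varepsilon^2$ of the endpoints of the interval and equals $1$ at distance at least $2\varepsilon^2$ from them. Then $w+\eta K$ is the potential of $(f,h)$, and it equals $w$ at time $t$.

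On $\{\eta>0\}$ we have $\delta_R\ge\rho_R/2\ge\varepsilon/2$. Hence
$$J_1\le Ce^{-a|z-y|^2/R^2},\qquad J_2\le C\varepsilon R^{-\alpha}\rho_R^{\alpha-2}e^{-a|z-y|^2/R^2}.$$
Since $\{\eta<1\}\subset L$ and $\eta=0$ for $\sigma>t-\varepsilon^2$, Lemma 7 applies. ∎

**Corollary 9.** *We have $|\Phi_j-x_jI|\le C\varepsilon$. Under (H), also $|\nabla\Phi_j|\le C$.*

*Proof.* Let $p=x_jI-\Phi_j$. Apply Proposition 8 to the columns of $x_jI$, with $R=1$ and $a=0$. It gives $p(t)=S_\varepsilon(t,t-1)p(t-1)+w_t$ with $\|w_t\|_\infty\le C\varepsilon$. Since $p$ is bounded in $L^2(\Omega)$, iteration gives
$$p(t)=\sum_{k\ge0}S_\varepsilon(t,t-k)w_{t-k}.$$
By (2.8), the $k$-th term is bounded by $Ce^{-ck}\varepsilon$. The gradient bound follows from (2.1) and (2.4) at scale $\varepsilon$, applied to $\mathcal P_\varepsilon p=-\partial_i(a_{ij}^\varepsilon)$. ∎

## 4. Proof of Theorem 1

Put $E(t,s)=S_\varepsilon(t,s)-S_0(t,s)$, and identify operators with their kernels. In Steps 1–4 we assume $\tau\le1$. We repeatedly use
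$$\int\Gamma(x-z,\tau_1)\Gamma(z-y,\tau_2)\,dz\le C\Gamma(x-y,\tau_1+\tau_2).$$

**Step 1: mixed products.** Let $s'=(s+t)/2$. We claim that
$$\begin{aligned}|[E(t,s')S_0(s',s)](x,y)|&\le\frac{C\varepsilon}{\sqrt\tau}\Big(1\wedge\frac{\delta(y)}{\sqrt\tau}\Big)\Gamma(x-y,\tau),\\ |[S_0(t,s')E(s',s)](x,y)|&\le\frac{C\varepsilon}{\sqrt\tau}\Big(1\wedge\frac{\delta(x)}{\sqrt\tau}\Big)\Gamma(x-y,\tau).\end{aligned}\tag{4.1}$$
The second bound is the adjoint version of the first. Let $R^2=\tau/2$. If $\varepsilon>R$, the first bound follows from Lemma 5.

Otherwise let $u$ be a column of $G_0(\cdot,Y)$. Apply Lemma 5, and then (2.5) with $\gamma=\alpha$ on the cylinders $D_{R/2}(Z)$. This shows that $u$, divided by $CR^{-n-1}\big(1\wedge\frac{\delta(y)}R\big)$, satisfies the hypothesis of Proposition 8 on $(s',t)$ with a fixed $a>0$.

The function $w=u-S_\varepsilon(\cdot,s')u(s')$ solves $\mathcal P_\varepsilon w=\mathcal P_\varepsilon u$ with zero data, and $-w(x,t)$ is the corresponding column of the kernel in (4.1). Proposition 8 gives the bound for a.e. $x$, and continuity gives it for every $x$.

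**Step 2: a crude $L^2$ rate.** We claim that
$$\|E(t,s)\|_{2\to2}\le C(\varepsilon/\sqrt\tau)^{1/2}.\tag{4.2}$$
We may assume $\varepsilon\le\sqrt\tau$. Choose an integer $J\ge0$ with $r^2:=2^{-J}\tau\in[\varepsilon\sqrt\tau,2\varepsilon\sqrt\tau)$, and put $s_j=s+2^jr^2$. Then $\varepsilon\le r\le\sqrt\tau$, and
$$E(t,s)=S_\varepsilon(t,s_0)E(s_0,s)+\sum_{j=0}^{J-1}S_\varepsilon(t,s_{j+1})E(s_{j+1},s_j)S_0(s_j,s).$$
Since $s_j$ is the midpoint of $[s,s_{j+1}]$, (4.1) and Schur's test bound the norm of the sum by $C\sum_j2^{-j/2}\varepsilon/r\le C\varepsilon/r$.

For the first term, let $u(\sigma)=S_0(\sigma,s)g$ and $v(\sigma)=S_\varepsilon(t,\sigma)^*\varphi$, with $\|g\|_2=\|\varphi\|_2=1$. Differentiating $\int_\Omega u\cdot v$ in time gives
$$\int_\Omega S_\varepsilon(t,s_0)E(s_0,s)g\cdot\varphi=\int_s^{s_0}\!\!\int_\Omega(\widehat A-A^\varepsilon)\nabla u\cdot\nabla v.$$
Apply the adjoint form of (2.2) to $v$ at $(x,s)$, with radii $r$ and $\sqrt\tau$. Squaring and integrating over $x\in\Omega$ gives
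$$\int_s^{s+r^2}\|\nabla v\|_2^2\le\frac{Cr^2}\tau\int_s^t\|\nabla v\|_2^2\le\frac{Cr^2}\tau.$$
Also $\int_s^t\|\nabla u\|_2^2\le C$. So the first term has norm at most $Cr/\sqrt\tau$, and (4.2) follows from the choice of $r$.

**Step 3: the optimal rate.** Divide $[s,t]$ into six equal intervals. Let $S^{(j)}$ and $E^{(j)}$ be the operators $S_0$ and $E$ on the $j$-th interval. Then
$$E(t,s)=(S^{(6)}+E^{(6)})\cdots(S^{(1)}+E^{(1)})-S^{(6)}\cdots S^{(1)}.$$
Expand the product. Each remaining term other than $E^{(6)}\cdots E^{(1)}$ contains an adjacent pair $E^{(j+1)}S^{(j)}$ or $S^{(j+1)}E^{(j)}$. Use (4.1) for that pair and the Gaussian bound for the other four factors. The kernel of such a term is then at most $C\varepsilon\tau^{-1/2}\Gamma(x-y,\tau)$.

The kernel of $E^{(6)}\cdots E^{(1)}$ is at most $C\Gamma(x-y,\tau)$. By (4.2), it is also at most
$$\|E^{(6)}\|_{2\to\infty}\prod_{j=2}^5\|E^{(j)}\|_{2\to2}\,\|E^{(1)}\|_{1\to2}\le C\tau^{-n/2}\,\frac{\varepsilon^2}\tau.$$
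Taking the geometric mean of these two bounds, we conclude that
$$|G_\varepsilon-G_0|\le C\varepsilon\tau^{-1/2}\Gamma(x-y,\tau).\tag{4.3}$$

**Step 4: the boundary factor.** With $s'=(s+t)/2$,
$$E(t,s)=E(t,s')E(s',s)+E(t,s')S_0(s',s)+S_0(t,s')E(s',s).$$
By (4.3) and (4.1), the kernel is at most $C\varepsilon\tau^{-1}(\varepsilon+\delta(y)+\delta(x))\Gamma$. Together with (4.3), this proves (1.3) for $\tau\le1$.

**Step 5: large times.** If $\tau>1$, divide $[s,t]$ into $J=\lceil\tau\rceil\ge2$ equal intervals $[t_{j-1},t_j]$. Their length lies in $[\frac12,1]$, and
$$E(t,s)=\sum_{j=1}^JS_\varepsilon(t,t_j)E(t_j,t_{j-1})S_0(t_{j-1},s).$$
In each term at least one outer factor covers a time of at least $\frac12$. By (4.3) and Lemma 5, each kernel is at most $C\varepsilon\min\{1,\rho(x)+\rho(y)\}\Gamma(x-y,\tau)$. Summing and absorbing powers of $\tau$ proves (1.3).

Finally, assume (H). If $\delta(x)+\delta(y)\ge\varepsilon$, replacing $\rho$ by $\delta$ only changes the constant. Otherwise $\delta(x)<\varepsilon$, and (2.8) with $\delta$ in place of $\rho$ bounds $G_\varepsilon$ and $G_0$ separately by the required quantity. ∎

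## 5. Proof of Theorem 2

Assume (H). Take $\gamma=1+\alpha$ in the $C^{2,\alpha}$ case and $\gamma=\alpha$ otherwise, and recall that $\beta=\gamma\wedge1$. As in [KLS], both expansions will follow from one local estimate.

**Proposition 10.** *Let $R\le1$, and let $u_\varepsilon,u_0$ be bounded null solutions of $\mathcal P_\varepsilon,\mathcal P_0$ in $D_{2R}(X)$. Then, with suprema over $D_{2R}(X)$,*
$$|\nabla u_\varepsilon(X)-\nabla\Phi_j(X)\partial_ju_0(X)|\le\frac CR\sup|u_\varepsilon-u_0|+\frac{C\varepsilon}{R^2}\,\ell\Big(\frac R{\rho(x)}\Big)\sup|u_0|.$$

*Proof.* If $u_0=0$, use Lemma 4. Otherwise normalize so that $\sup|u_0|=R$. Write $D_r=D_r(X)$ and $d=d(X,Z)$, and put
$$H=R^{-1}\sup|u_\varepsilon-u_0|,\qquad \Theta=\frac\varepsilon R\,\ell\Big(\frac R{\rho(x)}\Big),\qquad \varrho=\rho_R(x).$$
We must bound the left side by $C(H+\Theta)$. If $\varepsilon\ge R/8$, this follows from Lemma 4 and Corollary 9. So assume $\varepsilon<R/8$. By the definition of $\ell$,
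$$\frac\varepsilon R+\varepsilon R^{-\beta}\varrho^{\beta-1}+\sum_{r=2^{-k}R>\varrho/2,\ k\ge0}\varepsilon R^{-\beta}r^{\beta-1}\le C\Theta.\tag{5.1}$$

**Step 1: freezing the slope.** Let $p_j=\partial_ju_0(X)$, and put
$$u(Z)=u_0(Z)-z_jp_j,\qquad w=u-(u_\varepsilon-\Phi_jp_j).$$
Then $\mathcal P_0u=0$ and $\nabla u(X)=0$, so the quantity to be estimated is $|\nabla w(X)|$. Moreover, $w$ vanishes on $\partial\Omega$, and
$$\mathcal P_\varepsilon w=\mathcal P_\varepsilon u=\operatorname{div}\big((\widehat A-A^\varepsilon)\nabla u\big),\qquad |w|\le RH+C\varepsilon.\tag{5.2}$$
The last bound uses Corollary 9.

Apply Lemma 6 to $u$ with $\eta=\eta_1$. By (2.5) and $\nabla u(X)=0$,
$$J_1\le C\Big(\frac{d+\varepsilon}R\Big)^\beta,\qquad J_2\le C\varepsilon R^{-\gamma}\rho_R^{\gamma-2}\qquad\text{in }D_R.\tag{5.3}$$
In $D_{4\varepsilon}$, where $\rho_R$ is comparable to $\varrho$, we have
$$|\nabla u(Z)-\nabla u(Z')|\le C\Theta\big(d(Z,Z')/\varepsilon\big)^\beta,\qquad J_1+\varepsilon J_2\le C\Theta.\tag{5.4}$$
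To check this, suppose first that $\delta(x)\le8\varepsilon$. Then $\varrho$ is comparable to $\varepsilon$, so $(\varepsilon/R)^\beta\le C\Theta$, and (5.4) follows from (2.5) and (5.3). If $\delta(x)>8\varepsilon$, then $D_{4\varepsilon}$ is an interior cylinder, on which (2.5) gives
$$|\nabla^2u|+\varepsilon|\nabla^3u|+\varepsilon^2|\nabla^4u|\le CR^{-\beta}\varrho^{\beta-1}\le C\Theta/\varepsilon.$$
Since $|\partial_t\nabla u|\le C|\nabla^3u|$, (5.4) follows again.

By (5.2), (5.4) and (2.4),
$$|\nabla w(X)|\le C\|\nabla w\|_{\varepsilon,X}+C\Theta.\tag{5.5}$$

**Step 2: decomposition.** Let $w_1$ and $w_2$ be the potentials on $(t-R^2,t)$ of the restrictions of $(f,h)$ to $D_{4\varepsilon}$ and to $D_R\setminus D_{4\varepsilon}$, both extended by zero. Then
$$w=w_1+w_2+w_3-\eta K,$$
where $w_3$ is a null solution in $D_R$. Recall that $W$ is bounded. By (3.1) and (5.4), $\|\nabla(\eta K)\|_{\varepsilon,X}\le C\Theta$. The energy inequality on a time interval of length $16\varepsilon^2$ gives
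$$\|\nabla w_1\|_{\varepsilon,X}\le C\sup_{D_{4\varepsilon}}(|f|+\varepsilon|h|)\le C\Theta.$$

By (5.3), $|f|+\varepsilon|h|\le C(1_{\{\delta\le2\varepsilon\}}+\varepsilon^2R^{-\alpha}\rho_R^{\alpha-2})$ in $D_R$. Lemma 7, with $a=0$ and any final time in $(t-R^2,t]$, gives $|w_1+w_2|\le C\varepsilon$. Also $|\eta K|\le C\varepsilon$. Hence $|w_3|\le RH+C\varepsilon$ in $D_R$, and (2.1)–(2.2) give
$$\|\nabla w_3\|_{\varepsilon,X}\le C(H+\Theta).$$

**Step 3: the term $w_2$.** For $X'\in D_\varepsilon$ and $Z\in D_R\setminus D_{4\varepsilon}$ we have $d(X',Z)\ge\frac34d$. By (2.10),
$$|\nabla_x\nabla_zG_\varepsilon(X',Z)|\le Cd^{-n-2},\qquad|\nabla_xG_\varepsilon(X',Z)|\le C(d\wedge\delta(z))\,d^{-n-2}.$$
Differentiate (3.2), and use (3.1) and (5.3). This gives
$$|\nabla w_2(X')|\le C\iint_{D_R\setminus D_{4\varepsilon}}\Big[1_{\{\delta\le2\varepsilon\}}\Big(\frac dR\Big)^\beta+\varepsilon R^{-\gamma}(d\wedge\rho_R)\,\rho_R^{\gamma-2}\Big]\frac{dZ}{d^{n+2}}.$$
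Split the integral into shells $r/2\le d<r$, where $r=2^{-k}R>4\varepsilon$.

If $r\le\varrho/2$, then on the shell $\rho(z)\ge r>4\varepsilon$, and $\rho_R$ is comparable to $\varrho$. The first term vanishes, and the second contributes at most $C\varepsilon R^{-\gamma}r\varrho^{\gamma-2}$. These contributions sum to at most
$$C\varepsilon R^{-\gamma}\varrho^{\gamma-1}\le C\varepsilon R^{-\beta}\varrho^{\beta-1}.$$

If $r>\varrho/2$, the first term contributes at most $C\varepsilon R^{-\beta}r^{\beta-1}$, by (2.6). The second contributes at most
$$C\varepsilon R^{-\gamma}r^{-n}\int_{\Omega\cap B_r(x)}\rho_R^{\gamma-1}\le C\varepsilon R^{-\gamma}r^{\gamma-1}\le C\varepsilon R^{-\beta}r^{\beta-1}.$$
Here we used (2.6) if $\gamma<1$, and $\rho_R\le3r$ if $\gamma>1$.

By (5.1), $|\nabla w_2|\le C\Theta$ on $D_\varepsilon$. Inserting the four bounds into (5.5) completes the proof. ∎

*Proof of Theorem 2.* Let $R=\frac14(1\wedge\sqrt\tau)$. Apply Proposition 10 to the columns of $G_\varepsilon(\cdot,Y)$ and $G_0(\cdot,Y)$. Theorem 1 and Lemma 5 then give (1.4).

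Next, apply Proposition 10 to the columns of
$$u_\varepsilon=\partial_{y_k}G_\varepsilon(\cdot,Y),\qquad u_0=\partial_{y_l}G_0(\cdot,Y)\,(\partial_k\Phi_l^*(Y))^T.$$
On $D_{2R}(X)$, the adjoint forms of (1.4), (2.10) and Corollary 9 give
$$|u_\varepsilon-u_0|\le\frac{C\varepsilon}\tau\,\ell\Big(\frac{\sqrt\tau}{\rho(y)}\Big)\Gamma(x-y,\tau),\qquad|u_0|\le\frac C{\sqrt\tau}\,\Gamma(x-y,\tau).$$
This yields (1.5). ∎

## 6. Proof of Theorem 3

Let $\zeta(r)=(1-\cos2\pi r)/4\pi\ge0$, so that $b=1+\zeta'$. The correctors are $\chi_j=0$ for $j<n$ and $\chi_n=\zeta(y_n)-\langle\zeta\rangle$. Hence $\widehat A=I$. Put
$$\mathcal L_\varepsilon=-\operatorname{div}(A^\varepsilon\nabla),\qquad T_\varepsilon x=x+\varepsilon\zeta(x_n/\varepsilon)e_n.$$
The map $T_\varepsilon$ is a diffeomorphism of $\mathbb R^n$, and direct computation gives
$$\mathcal L_\varepsilon(v\circ T_\varepsilon)=-b^\varepsilon\,(\Delta v)\circ T_\varepsilon,\qquad 0\le\varepsilon\zeta(x_n/\varepsilon)\le\varepsilon\wedge\tfrac12|x_n|.\tag{6.1}$$

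For bounded $F$, let $u_\varepsilon,u_0\in H_0^1(\Omega)$ solve $\mathcal L_\varepsilon u_\varepsilon=F=-\Delta u_0$. Then
$$u_\varepsilon(x)=\int_\Omega\int_0^\infty G_\varepsilon(x,\tau;y,0)F(y)\,d\tau\,dy,\tag{6.2}$$
and likewise for $u_0$. In particular, (1.1) implies $\|u_\varepsilon-u_0\|_\infty\le C\varepsilon\|F\|_\infty$. In this section, constants may also depend on the fixed function $F$.

### 6.1. Part (a)

On the boundary near $0$, the function $\zeta(x_n/\varepsilon)$ vanishes for $x_1<0$ and has a positive average for $x_1>\psi^{-1}(\varepsilon)$. We show that every dyadic scale above $\psi^{-1}(\varepsilon)$ contributes $c\varepsilon$ to the error, always with the same sign. The example is suggested by the behaviour of oscillatory singular integrals with flat phases [NW].

**Step 1: choice of $F$.** Let $\mathcal F$ be the space of functions in $C^\alpha(\overline\Omega)$ that vanish near $0$. For $F\in\mathcal F$, Schauder theory gives $u_0\in C^{2,\alpha}(\overline\Omega)$. Define the linear map
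$$q(F)=(\partial_j\partial_nu_0(0))_{j<n}\in\mathbb R^{n-1}.$$
We claim that $e_1$ lies in its range.

Let $\varphi$ be a smooth cutoff with small support, equal to $1$ near $0$, and put $u^\circ=\varphi\,x_1(x_n-\psi(x_1))$. This function vanishes on $\partial\Omega$. The function $F^\circ=-\Delta u^\circ$ belongs to $C^\alpha$ and vanishes at $0$. Hence $F_\lambda=(1-\varphi(\cdot/\lambda))F^\circ\in\mathcal F$ tends to $F^\circ$ in $C^{\alpha/2}$ as $\lambda\to0$. By Schauder's estimate, $q(F_\lambda)\to e_1$. The range of $q$ is a subspace of $\mathbb R^{n-1}$, hence closed, and the claim follows.

Fix $F\in\mathcal F$ with $q(F)=e_1$. Choose $r_0$ so that, in $B_{r_0}$, $F=0$ and $\Omega$ is the epigraph of $\psi$. We have $\nabla u_0(0)=pe_n$ for some $p\in\mathbb R$. The function $v=u_0-px_n$ is harmonic in $\Omega\cap B_{r_0}$, and
$$\partial_nv(x)=x_1+O(|x_n|+|x|^{1+\alpha}).\tag{6.3}$$

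**Step 2: an exact solution.** Fix a $C^{2,\alpha}$ domain $U\subset\Omega\cap B_{r_0/2}$ that coincides with $\Omega$ in a ball $B_{r_1}$. By (6.1), for $x\in\overline U$ the segment $[x,T_\varepsilon x]$ lies in $\overline\Omega\cap B_{r_0}$. Define
$$w=v\circ T_\varepsilon-(u_\varepsilon-p\Phi_n)=(v\circ T_\varepsilon-v)+(u_0-u_\varepsilon)+p(\Phi_n-x_n).$$
Then $\mathcal L_\varepsilon w=0$ in $U$. By Theorem 1 and Corollary 9, $|w|\le C\varepsilon$ on $\overline U$.

On $\partial U\cap B_{r_1}$ we have $w=v\circ T_\varepsilon-v$ and $0\le x_n\le C|x|^2$. Integrating (6.3) along $[x,T_\varepsilon x]$ there, and using $|w|\le C\varepsilon$ elsewhere, we get
$$w\ge\varepsilon g_\varepsilon-C\varepsilon|x|^{1+\alpha}\quad\text{on }\partial U,\qquad g_\varepsilon(x)=x_1\,\zeta(\psi(x_1)/\varepsilon)\,1_{B_{r_1}}(x).\tag{6.4}$$
Note that $g_\varepsilon\ge0$, because $\psi(x_1)=0$ for $x_1\le0$ and $\zeta(0)=0$.

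Let $\omega^x$ be the elliptic measure of $\mathcal L_\varepsilon$ in $U$. The Poisson kernel estimate of Avellaneda and Lin [AL] states that, uniformly in $\varepsilon$,
$$d\omega^x(\xi)\le C\operatorname{dist}(x,\partial U)\,|x-\xi|^{-n}\,dS(\xi).\tag{6.5}$$
Fix $r_2\le r_1/(10n)$ so small that $\psi(x_1)\le x_1^2/(3r_2)$ for $|x_1|\le r_1$. By (6.1), for $r\le r_2$ both $B_r(re_n)$ and $T_\varepsilon^{-1}B_r(re_n)$ lie in $U$. In particular, $|\xi|\le2|\xi-he_n|$ for $\xi\in\partial U$ and $h\le r_2$. So (6.5) gives
$$\int_{\partial U}|\xi|^{1+\alpha}\,d\omega^{he_n}(\xi)\le Ch.\tag{6.6}$$

**Step 3: one dyadic scale.** Let
$$\Delta_r=\{\xi\in\partial U\cap B_{r_1}:\ r\le\xi_1<2r,\ |\xi_j|<r\text{ for }1<j<n\}.$$
We claim that
$$\int_{\Delta_r}g_\varepsilon\,d\omega^{he_n}\ge ch\qquad\text{if }\max\{2h,\psi^{-1}(\varepsilon)\}\le r\le r_2.\tag{6.7}$$

First let $0<\lambda\le\frac12$. We show that the set of $\xi_1\in[r,2r)$ with $\operatorname{dist}(\psi(\xi_1)/\varepsilon,\mathbb Z)<\lambda$ has length at most $12\lambda r$. The function $\phi(a)=\psi^{-1}(\varepsilon a)$ is increasing and concave on $[0,\infty)$, with $\phi(0)=0$. Since $\psi(r)\ge\varepsilon$, the set is covered by the intervals $(\phi(j-\lambda),\phi(j+\lambda))$ with $1\le j\le J$, where $J$ is the largest integer with $\phi(J-\lambda)\le2r$. By concavity,
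$$\phi(j+\lambda)-\phi(j-\lambda)\le2\lambda\big(\phi(j+\lambda)-\phi(j+\lambda-1)\big).$$
The total length is therefore at most $2\lambda\phi(J+\lambda)\le6\lambda\phi(J-\lambda)\le12\lambda r$.

The point $x^r=T_\varepsilon^{-1}(re_n)$ lies on the $x_n$-axis, at a height between $2r/3$ and $r$. The boundary Hölder estimate and Harnack's inequality give the standard bound $\omega^{x^r}(\Delta_r)\ge c_0$, where $c_0>0$ depends only on $U$ and the ellipticity (see [CFMS]). By (6.5), the density of $\omega^{x^r}$ on $\Delta_r$ is at most $Cr^{1-n}$. Hence, for a small fixed $\lambda$, the set
$$\Delta_r'=\{\xi\in\Delta_r:\operatorname{dist}(\psi(\xi_1)/\varepsilon,\mathbb Z)\ge\lambda\}$$
satisfies $\omega^{x^r}(\Delta'_r)\ge c_0/2$. On this set, $g_\varepsilon\ge cr$.

By (6.1), $V(\xi)=\omega^{T_\varepsilon^{-1}\xi}(\Delta_r')$ is a nonnegative harmonic function in $B_r(re_n)$. Also $T_\varepsilon(he_n)=h'e_n$ with $h\le h'\le r$. Harnack's inequality for a ball gives
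$$\omega^{he_n}(\Delta_r')=V(h'e_n)\ge2^{1-n}\frac{h'}r\,V(re_n)\ge c\,\frac hr.$$
This proves (6.7).

**Step 4: conclusion.** The sets $\Delta_r$ with $r=2^{-k}r_2$ are disjoint. Summing (6.7) and using (6.4) and (6.6), we obtain
$$w(he_n)\ge\varepsilon h\Big(c\log\frac1{h+\psi^{-1}(\varepsilon)}-C\Big).\tag{6.8}$$
On the other hand, integrate by parts along the axis. Using $|\Phi_j-x_j|\le C\varepsilon$ and $u_0\in C^2(\overline\Omega)$, we find
$$\begin{aligned}\int_0^h(\partial_nu_\varepsilon-\partial_n\Phi_j\,\partial_ju_0)(re_n)\,dr&=\big[u_\varepsilon-u_0-(\Phi_j-x_j)\partial_ju_0\big](he_n)+O(\varepsilon h)\\&=\big[u_\varepsilon-p\Phi_n-v\big](he_n)+O(\varepsilon h)\\&=-w(he_n)+O(\varepsilon h).\end{aligned}$$
The last equality uses (6.1) and (6.3).

By (6.2) and (2.10), the integrand on the left equals $\int_\Omega\int_0^\infty\mathcal E_\varepsilon(re_n,y,\tau)F(y)\,d\tau\,dy$. Since $F$ is bounded and vanishes in $B_{r_0}$, (6.8) implies (1.6) for small $\varepsilon$ and $h$. ∎

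### 6.2. Part (b)

Let $\Omega$ be any bounded domain, let $F$ be bounded, and let $x^0\in\Omega\setminus\operatorname{supp}F$. We claim that
$$\liminf_{\varepsilon\to0}\varepsilon^{-1}\|u_\varepsilon-u_0\|_\infty\ge\frac{|\partial_nu_0(x^0)|}{4\pi}.\tag{6.9}$$
Suppose the lower limit is finite, and pass to a sequence that attains it. The functions $u_\varepsilon\circ T_\varepsilon^{-1}$ are harmonic in a fixed ball around $x^0$. They converge to $u_0$ uniformly, and hence in $C^1$ on a smaller ball.

Choose $x^\varepsilon\to x^0$ with $x_n^\varepsilon\in\varepsilon\mathbb Z$. Since $\zeta(0)=0$ and $\zeta(\frac12)=\frac1{2\pi}$,
$$(u_\varepsilon-u_0)(x^\varepsilon+\tfrac\varepsilon2e_n)-(u_\varepsilon-u_0)(x^\varepsilon)=\frac\varepsilon{2\pi}\,\partial_nu_0(x^0)+o(\varepsilon).$$
This proves (6.9).

Take $u_0\in C_c^\infty(\Omega)$ equal to $x_n$ near $x^0$, and $F=-\Delta u_0$. Then (6.9) and (6.2) show that (1.1) cannot hold with $o(\varepsilon)$ in place of $\varepsilon$.

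For the second assertion, let $n=2$ and write $x=(r\sin\vartheta,r\cos\vartheta)$ with $|\vartheta|<\pi$. We use the classical harmonic function
$$V=r\big(\cos\vartheta\,\log(1/r)+\vartheta\sin\vartheta\big).$$
For $r<1$ it is positive exactly when $|\vartheta|<\vartheta_0(r)$, where $\vartheta_0(r)\in(\frac\pi2,\pi)$ solves $-\vartheta_0\tan\vartheta_0=\log(1/r)$. As $r\to0$,
$$\vartheta_0(r)\to\frac\pi2,\qquad r\vartheta_0'(r)=\frac{\cos^2\vartheta_0}{\vartheta_0+\sin\vartheta_0\cos\vartheta_0}\to0.$$
So there is a bounded $C^1$ domain $\Omega$ that coincides with $\{V>0\}$ near $0$.

Let $u_0=\varphi V$, with a cutoff $\varphi$ as in Step 1. Then $u_0\in H_0^1(\Omega)$, and $F=-\Delta u_0$ is bounded and vanishes near $0$. However, $\partial_2u_0(0,h)=\log(1/h)-1$ for small $h$. By (6.9), $\varepsilon^{-1}\|u_\varepsilon-u_0\|_\infty\to\infty$. Hence (1.1) fails in $\Omega$. ∎
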